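\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{\bf Persistence and multiplicity of degenerate discrete vortices\\ in nonlinear Schr\"odinger lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stationary states of the two-dimensional discrete nonlinear Schr\"odinger equation that are supported, in the anti-continuum limit, on a square contour of $4M$ nodes. For every $M$ and small coupling we prove that there are finitely many such states modulo gauge, so that no one-parameter family of asymmetric vortices persists. For every $M\ge2$, isolated members of these families do persist, and the vortex with phase steps $\pi/2$ has more than one continuation. The number of its continuations is asymptotic to $2^{4M-1}$, and the number of all states is $(2M+1)\binom{4M}{2M}$ up to an exponentially small relative error. All but an exponentially small fraction of these continuations are spectrally unstable.
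\end{abstract}

\section{Introduction}

Discrete vortices are localized, time-periodic states of a nonlinear lattice whose phase winds around a closed contour. They occur in the discrete nonlinear Schr\"odinger (NLS) equation \cite{MK} and have been observed in photorefractive crystals \cite{Ne,Fl}. Vortices with unequal phase steps were proposed in \cite{ASK}. A natural starting point for their analysis is the anti-continuum limit of uncoupled nodes \cite{MA}, where one asks which phase configurations survive a small coupling.

Pelinovsky, Kevrekidis and Frantzeskakis \cite{PKF} studied this question on the square contour $S_M$ with $4M$ nodes. Their first-order reduction settles all configurations except two kinds, both of charge $M$. One is the \emph{super-symmetric vortex}, whose phase steps all equal $\pi/2$. The other consists of the one-parameter \emph{families} (iii), with $2M$ steps $\theta$ and $2M$ steps $\pi-\theta$ in any order. Proposition 3.7 of \cite{PKF} states that these families terminate unless the two steps alternate. Hypothesis 3.8 proposes that the alternating family persists. (Statement numbers refer to the preprint.)

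The journal version \cite{PKF2} carries the reductions to the sixth order for the smallest contours; see also \cite{Kev} and the account in \cite{Pen}. We do not claim termination of the alternating family on those contours as new. Similar degeneracies were resolved for the vortex cross in \cite{KP}, and for few-site states in chains by means of a conserved current \cite{Pen} or normal forms \cite{Dan}. These works treat one fixed configuration at a time. We know of no result on the degenerate vortices for general $M$.

This paper treats all $M$, without numerical or symbolic computation. The main results, illustrated in Table 1, hold for small positive coupling $\ep$.

\begin{enumerate}
\item The number of states on $S_M$ is finite. The alternating family terminates at every $\theta\notin\{0,\pi/2,\pi\}$, so Hypothesis 3.8 fails for every $M$.
\item For every $M\ge2$, some non-alternating vortices of family (iii) persist at explicit angles. This corrects Proposition 3.7 of \cite{PKF}.
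\item For every $M\ge2$, the super-symmetric vortex has several continuations. For $M=4$, none of them has the rotational symmetry of the square.
\item There is an absolute constant $\varrho<2$ such that the number ${\cal V}_M$ of these continuations and the number ${\cal N}_M$ of all states satisfy
\begin{equation}\label{count}
{\cal V}_M=2^{4M-1}-\frac12\binom{4M}{2M}+O(\varrho^{4M}),\qquad
{\cal N}_M=(2M+1)\binom{4M}{2M}+O(\varrho^{4M}).
\end{equation}
\end{enumerate}

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
contour & sixth-order action, & $\cos^2\theta$ for a persistent & ${\cal V}_M$\\
 & alternating family & vortex of family (iii) & \\ \hline
$M=1$ & $-8c^2$ & none & $\ge1$\\
$M=2$ & $-8c^2$ & $3/8$ & $\ge9$\\
$M=3$ & $\frac12c^{-2}-8c^2$ & $1/12$ & $\ge2$\\
$M=4$ & $8c^{-2}-8c^2$ & $1/12$ & $\ge8$\\
$M\ge5$ & $\frac{17}2c^{-2}-16c^2$ & $1/6$ & $\ge8$\\ \hline
\end{tabular}

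\smallskip
{\bf Table 1:} Degenerate vortices on $S_M$, with $c=\cos\theta$.
\end{center}

The multiplicity comes from phase corrections of size $\ep$, which obey a H\'enon recurrence modified at the four corners. We solve this recurrence by the anti-integrable method of \cite{AA,SM}. The reduced action that we use goes back to \cite{AMS,Kap}.

Section 2 derives the reduced equations. Section 3 treats persistence and counts the states. Section 4 deals with stability, and Section 5 lists the questions that remain open.

\section{Existence of discrete vortices}

Let ${\cal A}$ be the adjacency operator of $\Z^2$. Solutions $\phi\,e^{i(1-4\ep)t}$ of the equation $i\dot U+\ep({\cal A}-4)U+|U|^2U=0$ satisfy
\begin{equation}\label{stat}
(1-|\phi|^2)\phi=\ep{\cal A}\phi,\qquad \phi\in\ell^2(\Z^2).
\end{equation}
They are the critical points of the action
\[
{\cal F}(\phi)=\sum\Big(\frac12|\phi|^2-\frac14|\phi|^4\Big)-\frac\ep2\langle\phi,{\cal A}\phi\rangle,\qquad \langle f,g\rangle={\rm Re}\sum\bar fg .
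\]
The contour $S_M$ is the boundary of $\{1,\dots,M+1\}^2$. Its $N=4M$ nodes are numbered by $j\in\Z_N$, and the letter $k$ is reserved for the corners $0,M,2M,3M$. Bond $j$ joins the nodes $j$ and $j+1$. We put $\sigma_j=-1$ at corners and $\sigma_j=1$ elsewhere.

At $\ep=0$ there is a torus of solutions, equal to $u_j=e^{i\theta_j}$ on $S_M$ and to zero elsewhere. A \emph{state} is a solution of (\ref{stat}) in a fixed small neighborhood of this torus, taken modulo the gauge symmetry $\phi\mapsto e^{i\theta_*}\phi$.

On the torus, the Hessian of ${\cal F}$ at $\ep=0$ equals $-2$ in the amplitudes on $S_M$ and $+1$ in the values off $S_M$. The Implicit Function Theorem eliminates these variables, as in \cite[Proposition 2.6]{PKF}. Hence states correspond to critical points of an analytic function of the phases,
\[
W=\frac N4+\ep W_1+\ep^2W_2+\ep^3W_3+\cdots .
\]
By induction, $W_l$ is a trigonometric polynomial in the phases whose degree is bounded in terms of $l$ alone. We use the variables
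\[
x_j=\frac\pi2-(\theta_{j+1}-\theta_j),\qquad \sum_jx_j\in2\pi\Z ,
\]
so that the super-symmetric vortex is $x=0$. The function $W$ is invariant under the rotation $x_j\mapsto x_{j+M}$ and under $x_j\mapsto x_{-1-j}$, which is a reflection followed by complex conjugation.

Let ${\cal A}_0$ be the adjacency operator of $\Z^2\setminus S_M$. For a node $p\notin S_M$, let $(\Gamma u)_p$ be the sum of $u_j$ over its neighbors in $S_M$. Put
\[
\zeta=\Gamma u,\qquad h_j=\sin x_{j-1}+\sin x_j,\qquad q_j={\rm Re}\,\bar u_j(\Gamma^*\zeta)_j .
\]

\begin{Lemma}\label{L:exp}
We have $W_1=-\sum\sin x_j$, $\;W_2=\frac14\sum h_j^2-\frac12\|\zeta\|^2$, and
\begin{equation}\label{W3}
W_3=\frac18\sum h_j^3-\frac14\sum h_jh_{j+1}\sin x_j+\frac12\sum h_jq_j-\frac12\langle\zeta,{\cal A}_0\zeta\rangle .
\end{equation}
For $M\ge3$,
\[
-\frac12\|\zeta\|^2={\rm const}+\sum_k\cos(x_{k-1}+x_k),\qquad q_j=2-\sum_{k=j\pm1}\cos(x_{k-1}+x_k).
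\]
The last term of (\ref{W3}) equals $-\sum\sin x_j-\sum_k{\rm Re}\,(u_{k-1}+u_{k+1})\overline{(u_{k+2}+u_{k+4})}$ for $M=3$. For $M\ge4$ it equals
\[
-2\sum_j\sin x_j+\sum_k\big[\sin x_{k-1}+\sin x_k+\sin(x_{k-2}+x_{k-1}+x_k)+\sin(x_{k-1}+x_k+x_{k+1})\big].
\]
\end{Lemma}

\begin{proof}
At amplitude $1+\rho$ the on-site action is $\frac14-\rho^2-\rho^3-\frac14\rho^4$. So the first correction $\phi^{(1)}$ equals $-\frac12h_ju_j$ on $S_M$ and $\zeta$ off $S_M$, which gives $W_2$. By stationarity, $W_3$ is the cubic on-site term at $\phi^{(1)}$ minus $\frac12\langle\phi^{(1)},{\cal A}\phi^{(1)}\rangle$. This is (\ref{W3}).

Let $M\ge3$. Each contour node has two neighbors off the contour. The only shared neighbors are the four interior corner nodes, where $\zeta=u_{k-1}+u_{k+1}$. In the last term of (\ref{W3}), each contour bond has one parallel bond outside the contour. Each bond that does not meet a corner also has one inside. For $M\ge4$, the two inner bonds at an interior corner node add the couplings of $u_{k-1}$ to $u_{k+2}$ and of $u_{k+1}$ to $u_{k-2}$. For $M=3$, each inner bond joins two interior corner nodes.
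\end{proof}

We extend $W$ off the hyperplane $\sum x_j=0$ as follows. The terms $W_1$ and $\frac14\sum h_j^2$ are extended by their formulas. For $M\ge3$, so are all terms of $W_2$ and $W_3$ that Lemma \ref{L:exp} expresses through $x$. All other terms are composed with the orthogonal projection onto the hyperplane. Write
\[
W_2={\rm const}+\tfrac14\,x\cdot Kx+O(|x|^3),\qquad b=\nabla W_3(0),
\]
with $K$ symmetric. For $M\ge3$ we have $x\cdot Kx=\sum\sigma_j(x_{j-1}+x_j)^2$. For $M=2$ the central node contributes $-\frac12|u_1+u_3+u_5+u_7|^2$ to $W_2$, and
\[
x\cdot Kx=\sum(x_{j-1}+x_j)^2-\tfrac12(\chi\cdot x)^2,\qquad \chi=(1,-1,-1,1,1,-1,-1,1).
\]
By symmetry, $b=0$ for $M\le2$. For larger $M$, Lemma \ref{L:exp} gives, along each side,
\begin{equation}\label{b}
2b=(1,0,1)\quad(M=3),\qquad 2b=(5,1,0,\dots,0,1,5)\quad(M\ge4),
\end{equation}
with $M-4$ zeros in the second formula.

With a Lagrange multiplier $J$, the states on the hyperplane are the solutions of
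\begin{equation}\label{bif}
\cos x_j-\ep\,\partial_jW_2-\ep^2\partial_jW_3-\cdots=J,\qquad j\in\Z_N,
\end{equation}
such that $\sum x_j=0$.

Call $s\in\{\pm1\}^N$ a \emph{pattern}, and put $m=\sum s_j$. The critical points of $W_1$ are $x=0$, its complex conjugate, and the points $x=s\xi$ with $0<\xi<\pi$ and $m\xi\in2\pi\Z$. For $m\ne0$ there are $|m|/2-1$ such points. They are nondegenerate, since $\sum1/\sin x_j=m/\sin\xi\neq0$, and so they continue uniquely \cite[Proposition 2.9]{PKF}. A pattern with $m=0$ is called \emph{balanced}. It gives a whole arc $x=s\xi$. These arcs are the families (iii), with $\theta=\pi/2-\xi$. The midpoint $\xi=\pi/2$ of an arc is a real soliton. On an arc we write $c=\sin\xi=\cos\theta$.

\begin{Lemma}\label{L:arc}
Let $J=\cos\xi$ with $\sin\xi\ne0$. For small $\ep$, system (\ref{bif}) has a unique solution $x^s(\xi,\ep)=s\xi+O(\ep)$. Put
\[
X_s=\sum_jx_j^s=\sum_{l\ge0}\ep^lX_{s,l}(\xi),\qquad W(x^s,\ep)+\ep JX_s=\sum_{l\ge0}\ep^lG_l(\xi).
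\]
Then $X_{s,0}=m\xi$ and $X_{s,l}=-G_{l+1}'/\sin\xi$. If $s$ is balanced, then
\begin{equation}\label{G}
G_2=W_2(s\xi),\qquad G_3=W_3(s\xi)-\frac1{2c}\sum_js_j\big(\partial_jW_2(s\xi)\big)^2 .
\end{equation}
Suppose in addition that $X_s\not\equiv0$, and let $X_{s,l}$ be its first nonzero coefficient. Then a point of the arc is a limit of states only if it is a zero of $X_{s,l}$. A zero of order $\nu$ gives at most $\nu$ states, and a simple zero gives exactly one.
\end{Lemma}

\begin{proof}
The Hessian of $W_1$ at $s\xi$ is the invertible matrix ${\rm diag}(s_jc)$. This gives $x^s$ and (\ref{G}). Since $x^s$ is a critical point of $W+\ep J\sum x_j$, the critical value has $\xi$-derivative $-\ep X_s\sin\xi$. The states near the arc are the real zeros of $\ep^{-l}X_s$. The last assertions now follow from Hurwitz's theorem and the Implicit Function Theorem.
\end{proof}

Near the super-symmetric vortex we put $x=\ep y$ and $J=1-\frac12\ep^2R^2$. Then (\ref{bif}) is an analytic $O(\ep)$ perturbation of
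\begin{equation}\label{henon}
y_j^2+(Ky)_j+2b_j=R^2 .
\end{equation}
Away from the corners, $z_j=1+y_j$ satisfies the H\'enon recurrence $z_{j-1}+z_{j+1}+z_j^2=R^2+3$. On the hyperplane, $\ep^{-4}(W(\ep y)-W(0))=V(y)+O(\ep)$, where
\begin{equation}\label{V}
V(y)=\frac16\sum y_j^3+\frac14\,y\cdot Ky+b\cdot y .
\end{equation}
Given a pattern $s$, define
\[
v_j=-\tfrac12s_j(Ks)_j,\qquad \Phi_j=v_j^2+(Kv)_j+2b_j,\qquad H={\rm diag}(v)+\tfrac12K,
\]
and $Q=2(s\Phi)\cdot H(s\Phi)$, where $s\Phi$ is the componentwise product.

\begin{Lemma}\label{L:henon}
For large $|R|$, (\ref{henon}) has a holomorphic solution $y^s(R)=sR+v+w$ with $w=O(1/R)$, and
\begin{equation}\label{sum}
R\sum y_j^s=mR^2+R\sum v_j-\frac12\,s\cdot\Phi-\frac12\sum s_jw_j^2 .
\end{equation}
The coefficient of $R^{-4}$ in $\sum y_j^s$ is $Q/8$. Moreover, $x^s=\xi Y(\xi,\ep/\xi)$, where $Y$ is holomorphic near $(0,0)$ and $Y(0,\eta)=\eta\,y^s(1/\eta)$. In particular, $\xi^{l-1}X_{s,l}$ is holomorphic at $\xi=0$, and its value there is the coefficient of $R^{1-l}$ in $\sum y^s_j$.
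\end{Lemma}

\begin{proof}
Equation (\ref{henon}) is equivalent to
\begin{equation}\label{fix}
w_j=-\frac{s_j}{2R}\big(\Phi_j+2(Hw)_j+w_j^2\big),
\end{equation}
which is a contraction for large $|R|$. Summing over $j$ and using $Hs=0$ gives (\ref{sum}). Inserting $w=-s\Phi/(2R)+sH(s\Phi)/(2R^2)+O(R^{-3})$ into (\ref{sum}) gives the coefficient $Q/8$.

Now substitute $x=\xi Y$, $\ep=\xi\eta$ and $J=\cos\xi$ in (\ref{bif}), and divide by $\xi^2$. The resulting system is holomorphic near $(Y,\xi,\eta)=(s,0,0)$. At $\xi=0$ it reads $Y_j^2+\eta(KY)_j+2\eta^2b_j=1$. The Implicit Function Theorem applies.
\end{proof}

\section{Persistence of discrete vortices}

For a pattern $s$ put $t_j=\frac12(s_{j-1}+s_j)$ and $e_j=t_j^2$. A node with $e_j=1$ is called a \emph{defect}, and $t_j$ is its sign. The alternating patterns are those without defects. We have $\sum t_j=m$, and the following \emph{gap rule} holds: two consecutive defects have the same sign if and only if their distance is odd.

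Let $\tau_j=s_je_je_{j+1}$. Let $T$ be the sum of $\tau_j$ over the bonds that meet a corner, and $T'$ its sum over the other bonds. Put
\[
D=\sum_j\sigma_je_j,\qquad P=\sum_kt_k,\qquad P'=\sum_k(t_{k-1}+t_{k+1}).
\]

\subsection{Continuation in the second-order and third-order reductions}

Throughout this subsection $s$ is balanced, and additive constants in $G_l$ are omitted. On the arc, $h_j=2ct_j$ and $u_{j+1}=-e^{-2i\xi t_j}u_{j-1}$.

{\bf Case $M=1$:} Here $G_2=c^2\sum e_j$. So on a non-alternating arc only the soliton persists.

{\bf Case $M=2$:} Here $G_2=c^2\sum e_j-\frac12|u_1+u_3+u_5+u_7|^2$ and $P=m/2=0$. Up to symmetry, the values of $(t_0,t_2,t_4,t_6)$ give
\[
\begin{array}{c|c|c|c|c|c}
(t_0,t_2,t_4,t_6)&(0,0,0,0)&(1,0,-1,0)&(1,-1,0,0)&(1,-1,1,-1)&(1,1,-1,-1)\\ \hline
G_2&c^2\sum e_j&c^2\sum e_j&c^2(\sum e_j-2)&-4c^2&6c^2-8c^4
\end{array}
\]
Thus $G_2$ is constant only for the alternating patterns and for the symmetric images of
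\begin{equation}\label{sstar}
s=(1,-1,-1,1,-1,1,-1,1).
\end{equation}

{\bf Case $M\ge3$:} We claim that $G_2=Dc^2$ and
\begin{align}
G_3&=(4P+P'+T-T')\,c-4Tc^3, && M\ge4,\label{G3}\\
G_3&=(P+T-T')\,c+4c^2\sum_kt_kt_{k+3}\sin\big(\xi(s_k+s_{k+1}+s_{k+2})\big), && M=3.\label{G33}
\end{align}
The formula for $G_2$ follows from $\cos(x_{k-1}+x_k)=1-2c^2e_k$. Next,
\[
\partial_jW_2=c\cos\xi\,(\sigma_jt_j+\sigma_{j+1}t_{j+1}),
\]
so the last term of (\ref{G}) is $c(1-c^2)(T-T')$. The first three terms of (\ref{W3}) are $0$, $\,-c^3(T+T')$ and $-cP'+2c^3T$. For $M\ge4$ the fourth is $c(4P+2P')-4c^3T$, because
\[
\sin\big(\xi(s_{j-1}+s_j+s_{j+1})\big)=c(s_{j-1}+s_j+s_{j+1})-4c^3\tau_j .
\]
For $M=3$ we use $u_{k-1}+u_{k+1}=2ct_ku_k$ and $P'=-P$. Adding the terms proves the claim.

\begin{Proposition}\label{P:asym}
For every $M\ge2$, some vortex of family (iii) has a unique continuation at the angle given in Table 1.

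More precisely, let $M\ge4$ and let $s$ be balanced. Suppose that $D$, $T$ and $\alpha=4P+P'+T-T'$ are not all zero. Then a point of the arc other than the soliton persists if and only if
\[
D=0,\qquad T\ne0,\qquad \cos^2\theta=\frac{\alpha}{12T}.
\]
\end{Proposition}

\begin{proof}
The criterion follows from Lemma \ref{L:arc}, since $G_2'=2Dc\cos\xi$ and $G_3'=(\alpha-12Tc^2)\cos\xi$.

For $M=2$, the function $6c^2-8c^4$ has a nondegenerate critical point at $c^2=3/8$. For $M\ge3$, place defects with signs $+,+,-,-$ at the nodes $0,1,3,n$, where $n=8$ for $M=3$ and $n=2M$ otherwise. This agrees with the gap rule, and $m=D=0$. We find $G_3=c-4c^3$ for $M=3,4$ and $G_3=2c-4c^3$ for $M\ge5$. The critical points $c^2=1/12$ and $c^2=1/6$ are nondegenerate.
\end{proof}

\subsection{Termination of the alternating family}

The alternating family is $u^0_{2i}=(-1)^i$, $u^0_{2i+1}=(-1)^ie^{i\theta}$, where the exponent contains the imaginary unit. Its pattern is $s_j=(-1)^j$. In this subsection $c=\cos\theta\ne0$ and $J=\sin\theta$, so that $\bar u^0_ju^0_{j+1}=s_jc+iJ$.

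\begin{Proposition}\label{P:alt}
Up to a term independent of $\theta$, the reduced action along the alternating family is
\begin{equation}\label{six}
\ep^6\Big(\frac{B}{4\cos^2\theta}-C\cos^2\theta\Big)+O(\ep^7),\qquad B=\sum_j(b_j-b_{j-1})^2 .
\end{equation}
Here $B=0,0,2,32$ and $C=8$ for $M=1,2,3,4$, while $B=34$ and $C=16$ for $M\ge5$. No member of the family with $\theta\notin\frac\pi2\Z$ persists.
\end{Proposition}

\begin{proof}
Let $u$ now denote the values of $\phi$ on $S_M$, not necessarily of modulus one, and put $\psi=\ep(1-\ep{\cal A}_0)^{-1}\Gamma u$. Eliminating the values off the contour gives the action
\[
\sum\Big(\frac{|u_j|^2}2-\frac{|u_j|^4}4\Big)-\ep\sum{\rm Re}\,\bar u_ju_{j+1}-\frac\ep2\langle\Gamma u,\psi\rangle-\frac14\sum|\psi|^4-\frac12\sum|\psi|^6+O(\ep^7).
\]
Evaluate $\zeta$ and $q$ at $u^0$; then $q$ does not depend on $\theta$. Substitute
\[
u_j=u_j^0\big(1-\tfrac12\ep^2q_j+\ep^3r_j\big)e^{i\ep^2g_j},\qquad d_j=g_{j+1}-g_j .
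\]
The conditions $\sum g_j=\sum s_jd_j=0$ remove the gauge direction and the direction of the family.

Two observations simplify the expansion. First, the lattice is bipartite, and $u^0$ has a constant phase modulo $\pi$ on each sublattice. Hence
\[
(\Gamma^*{\cal A}_0\Gamma u^0)_j=\nu_je^{is_j\theta}u_j^0
\]
with real $\nu_j$ independent of $\theta$. Second, the reflection $j\mapsto-j$ preserves $q$ and the even entries of $u^0$, and it reverses the signs of the odd entries. Hence the terms that are linear in $c$ and contain neither $r$ nor $g$ cancel.

We list the contributions, omitting $O(\ep^7)$ and terms independent of $(\theta,r,g)$.
\begin{itemize}
\item The on-site terms give $\ep^5\sum q_jr_j-\ep^6\sum r_j^2$.
\item The coupling along the contour gives
\[
\ep^5\sum\Big[\frac c2s_jd_j^2-\frac J2(q_j+q_{j+1})d_j\Big]+\ep^6\sum r_j\Big[\frac c2s_j(q_{j+1}-q_{j-1})+J(d_{j-1}+d_j)\Big].
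\]
\item The term $-\frac12\ep^2\|\Gamma u\|^2$ gives $-\ep^5\sum q_jr_j+\ep^6Z(g)$. The quadratic form $Z$ vanishes if $g_{k-1}=g_{k+1}$ at every corner.
\item The term $-\frac12\ep^3\langle\Gamma u,{\cal A}_0\Gamma u\rangle$ gives $-\ep^5J\sum s_j\nu_jg_j-\ep^6c\sum\nu_jr_j$.
\item The terms of order $\ep^4$ couple only nodes of equal parity. Their gradient at $u^0$ is radial and independent of $\theta$, so they give nothing.
\item The terms of order $\ep^5$ are linear in $c$ at $u^0$, and they cancel.
\item At order $\ep^6$, only $-\sum({\rm Re}\,\bar\zeta\,{\cal A}_0\zeta)^2=-Cc^2$ depends on $\theta$. Here $C=\sum|\zeta|^2|{\cal A}_0\zeta|^2$.
\end{itemize}

Differentiating (\ref{W3}) at $\theta=\pi/2$ gives $\frac12\sum(q_j+q_{j+1})d_j+\sum s_j\nu_jg_j=\sum b_jd_j$. Summation by parts turns this into
\[
\tfrac12s_j(q_{j+1}-q_{j-1})-\nu_j=s_j(b_j-b_{j-1})=:\beta_j .
\]
So the action is $\ep^5E_5+\ep^6E_6$, where
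\[
E_5=\frac c2\sum s_jd_j^2-J\sum b_jd_j,\qquad
E_6=\sum\Big[-r_j^2+r_j\big(c\beta_j+J(d_{j-1}+d_j)\big)\Big]+Z(g)-Cc^2 .
\]

The function $E_5$ is nondegenerate on the chosen subspace. Its critical point is $d_j=(J/c)s_j(b_j-\bar b)$, where $\bar b$ is the mean of $b$, and its critical value is zero by reflection. At this point $d_{j-1}+d_j=J\beta_j/c$. Since $\beta_k=0$ at the corners, $Z(g)=0$. The function $E_6$ is nondegenerate in $r$, with critical point $r_j=\beta_j/(2c)$ and critical value $B/(4c^2)-Cc^2$.

The Implicit Function Theorem, applied to $\ep^{-5}\partial_g$ and $\ep^{-6}\partial_r$ of the action, continues this critical point. By uniqueness it is the Lyapunov--Schmidt solution transverse to the family. This proves (\ref{six}), with a remainder analytic in $\theta$.

The values of $B$ follow from (\ref{b}). To find $C$, note that $u^0_{j-1}+u^0_{j+1}=0$. So only the two end nodes of each row parallel to a side can contribute. The four outer rows give $8$. The inner rows, with the interior corner nodes removed, have $M-3$ nodes each, and they give another $8$ exactly when $M\ge5$.

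Finally, the $\theta$-derivative of the leading term of (\ref{six}) is $\sin\theta\,(B+4Cc^4)/(2c^3)$. It vanishes only if $\sin\theta=0$.
\end{proof}

\begin{Remark}\label{R:alt}\rm
Along the curve just constructed, the gradient of $W$ on the hyperplane is $O(\ep^6)$. So (\ref{bif}) holds there up to $O(\ep^5)$, and $X_{s,l}\equiv0$ for $l\le4$. On the other hand $X_s\not\equiv0$, since the family does not persist.
\end{Remark}

\subsection{Continuations of the super-symmetric vortex}

For $M\ge3$ we have $v_j=-\sigma_je_j-\sigma_{j+1}e_{j+1}$, so $\sum v_j=-2D$. Substitution in the definition of $\Phi$ gives
\begin{equation}\label{Phi}
\begin{aligned}
\Phi_k&=2b_k-2e_ke_{k+1}+e_{k-1}-e_{k+2},\\
\Phi_{k-1}&=2b_{k-1}-2e_ke_{k-1}+e_{k+1}-e_{k-2},\\
\Phi_j&=2b_j-2\max(e_j,e_{j+1})-\sigma_{j-1}e_{j-1}-\sigma_{j+2}e_{j+2}\quad\mbox{on the other bonds.}
\end{aligned}
\end{equation}
In the maximum norm, $\|v\|\le2$, $\|\Phi\|\le6$, $\|K\|\le4$ and $\|H\|\le4$. Therefore (\ref{fix}) is a contraction of the unit ball for all complex $R$ with $|R|\ge8$. For such $R$,
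\begin{equation}\label{bounds}
|w_j|\le1,\qquad |y^s_j-s_jR|\le3 .
\end{equation}
The Jacobian $2\,{\rm diag}(y^s)+K$ of (\ref{henon}) is diagonally dominant. So $y^s(R)$ continues to a solution of (\ref{bif}) for small $\ep$, uniformly on compact sets of such $R$.

Call a pattern \emph{admissible} if $m>0$ and $D^2>16Nm$.

\begin{Proposition}\label{P:many}
Let $M\ge3$. Each admissible pattern gives an analytic branch of states $x=\ep y^s(R)+O(\ep^2)$, with real $R$ and $|R|>16$. Different patterns give different branches. For an absolute constant $\varrho<2$, the number of admissible patterns is $2^{N-1}-\frac12\binom N{N/2}+O(\varrho^N)$.
\end{Proposition}

\begin{proof}
Consider the disc $|R-2D/m|\le|D|/m$. Since $|D|\le N$, we have $|R|\ge|D|/m>16$ in this disc. On its boundary, $|R(mR-2D)|\ge D^2/m>16N$, while the last two terms of (\ref{sum}) total at most $7N/2$. By Rouch\'e's theorem, $\sum y_j^s$ has exactly one zero in the disc. This zero is simple and, by conjugation symmetry, real. It continues analytically in $\ep$. By (\ref{bounds}), the signs of $y$ determine $\pm s$, and the condition $m>0$ then determines $s$.

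For a uniformly random pattern, $m$ is a sum of independent signs. Also $e_1,\dots,e_{N-1}$ are independent fair bits, and $D\ge\sum e_j-8$. By Hoeffding's inequality \cite{Ho}, all but $O(\varrho^N)$ patterns satisfy $|m|<N/100$ and $D\ge2N/5$. Each of these with $m>0$ is admissible.
\end{proof}

\begin{Proposition}\label{P:small}
The super-symmetric vortex has at least $9$ continuations for $M=2$, at least $2$ for $M=3$, and at least $8$ for $M\ge4$. For $M=4$ and small $\ep>0$, no state near it is invariant, up to gauge, under rotation by $\pi/2$.
\end{Proposition}

\begin{proof}
Consider the fixed subspace of a group of symmetries inside the hyperplane. A nondegenerate critical point of $V$ on this subspace continues to a critical point of $W$ on it. By symmetry, that point is a state.

{\bf Case $M=2$:} For $M\le2$, the point $x=0$ is a state by symmetry. On the subspace $y_j=y_{1-j}$ use the coordinates $a_i=y_1+y_{i+1}$, $i=1,2,3$. Then
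\[
V=a_1a_2a_3+a_1^2+\tfrac12(a_1+a_2)^2+a_3^2 .
\]
There are four real critical points with $a_1\ne0$, namely
\[
a_3=-1\pm\sqrt3,\qquad a_1^2=\frac{2a_3}{1+a_3},\qquad a_2=-(1+a_3)a_1 .
\]
The Hessian determinant there is $-12a_1^2\ne0$. Rotation by $\pi/2$ gives four more. They are new, since a vector in both reflection subspaces has $a_1=0$.

{\bf Case $M=3$:} Let $y=(p,-2p,p)$ on each side. Then $V=4(p-\frac12p^2-p^3)$, which has the nondegenerate critical points
\begin{equation}\label{p}
p_\pm=\frac{-1\pm\sqrt{13}}6 .
\end{equation}

{\bf Case $M\ge4$:} Let $s_0=1$, and let $s$ change sign exactly at the nodes $0$, $M+1$, $2M$, $3M$. Then $m=2$, $D=N-6$ and $b\cdot s=5$. Also
\[
\tfrac12\,s\cdot\Phi=b\cdot s-\tfrac12\sum s_jv_j^2\ge5-2\big(\tfrac N2+1\big)=3-N .
\]
By (\ref{bounds}), the right side of (\ref{sum}) at $R=8$ is at most $221-\frac{29}2N<0$. It is positive for large $R$. This change of sign survives for small $\ep$, so there is a state $x=O(\ep)$ with signs $s$. No nontrivial symmetry of the square preserves the set $\{0,M+1,2M,3M\}$. Hence the eight images of this state are distinct.

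{\bf Rotational symmetry for $M=4$:} Suppose that states with $x_{j+4}=x_j$ tend to $x=0$ along a sequence $\ep\to0$.

If $x/\ep$ is bounded, a limit point is a $4$-periodic critical point of $V$. With $a_i=y_0+y_i$, $i=1,2,3$, we have $V=2a_1a_2a_3+2a_1^2+8a_3$. The equations $a_1a_2=-4$, $a_1a_3=0$ and $a_2a_3=-2a_1$ are incompatible.

Otherwise $|x|/\ep\to\infty$ along a subsequence. Then (\ref{bif}) shows that $J=\cos\xi$ with $\xi\to0^+$, $\eta=\ep/\xi\to0$, and $x/\xi\to s$ for a $4$-periodic balanced pattern $s$. So $x=\xi Y(\xi,\eta)$ by Lemma \ref{L:henon}. Up to sign, there are three patterns:
\begin{itemize}
\item $(1,1,-1,-1)$, for which $X_{s,1}=-16\cos\xi$;
\item $(1,-1,-1,1)$, for which $X_{s,1}=0$ and $X_{s,2}=-16\cot\xi$;
\item the alternating pattern, for which $X_{s,l}=0$ for $l\le4$, and $Q=4B\ne0$ by (\ref{Q}) below.
\end{itemize}
In each case $\sum Y_j=\eta^l(C_0+o(1))$ with $C_0\ne0$. This contradicts $\sum x_j=0$.
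\end{proof}

\subsection{Termination of the remaining families}

Some non-alternating patterns have constant $G_2$ and $G_3$. We show that their arcs are destroyed at the sixth order at the latest. By Lemma \ref{L:henon}, it suffices to prove that $Q\ne0$. For $M\ge3$,
\[
w\cdot Hw=\sum_j\sigma_j\Big[\tfrac12(w_{j-1}+w_j)^2-e_j(w_{j-1}^2+w_j^2)\Big]
\]
for any vector $w$. Therefore
\begin{equation}\label{Q}
Q=\sum_j\sigma_j(1-2e_j)\Delta_j^2,\qquad \Delta_j=\Phi_j-\Phi_{j-1}.
\end{equation}
The negative terms come from corners that are not defects and from defects that are not corners. For the alternating pattern $Q=4B$, in agreement with (\ref{six}).

\begin{Lemma}\label{L:Q}
For every $M$ and every balanced pattern, $X_s\not\equiv0$. If $M\ge3$, then $X_{s,l}\not\equiv0$ for some $l\le5$.
\end{Lemma}

\begin{proof}
The alternating patterns are covered by Remark \ref{R:alt} and, for $M\ge3$, by $Q=4B>0$. For $M\le2$ only the pattern (\ref{sstar}) remains. For it,
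\[
v=(0,0,0,1,-1,-1,1,0),\qquad \Phi=(0,0,1,2,-1,-1,2,1),\qquad Q=2 .
\]
Now let $M\ge3$, and let $s$ be non-alternating with constant $G_2$ and $G_3$. Since $D=0$, there are $n$ corner defects and $n$ other defects, with $1\le n\le4$. The signs of the other defects sum to $-P$. Recall that adjacent defects have equal signs.

{\bf Case $M\ge4$:} By (\ref{G3}), $T=0$ and $4P=T'-P'$. Suppose that $P>0$. Then at most one non-corner defect is positive, and at most $P+1$ are negative. So $T'\le0$ and $4P\le P+1$, which is impossible. The same argument applies to $-s$. Hence $P=0$, $n\in\{2,4\}$ and $P'=T'$.

Call the nodes $k\pm1$ \emph{flanks}. If $n=2$, the two non-corner defects have opposite signs, so $P'=T'=0$. If $n=4$, then $P'=T=0$. In both cases the number of flank defects is even. From (\ref{Phi}),
\begin{align*}
\Delta_k&=(1+2e_k)(e_{k-1}-e_{k+1})+e_{k-2}-e_{k+2},\\
-\Delta_{k+1}&=\begin{cases}4-e_k+e_{k-1}+e_{k+2}+e_{k+3},&e_{k+1}=0,\\ 6-3e_k+e_{k-1}-e_{k+2}+e_{k+3},&e_{k+1}=1,\end{cases}
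\end{align*}
with mirror formulas for $\Delta_{k-1}$. At all other nodes,
\[
\Delta_j=2(b_j-b_{j-1})+(1-2e_j)(e_{j-1}-e_{j+1})+\sigma_{j-2}e_{j-2}-\sigma_{j+2}e_{j+2},\qquad|\Delta_j|\le4 .
\]

If no flank is a defect, then $Q\ge100-2-32>0$ for $n=2$, and $Q\ge72-64>0$ for $n=4$.

If $n=4$ and exactly two flanks are defects, they have opposite signs and so lie at different corners. At each of these corners the defect flank has $|\Delta|\le4$ and the other flank has $|\Delta|\ge4$. Hence $Q\ge36-32>0$.

It remains to treat the case where all non-corner defects are flanks. Let $\mu$ denote the value of $|\Delta_{k\pm1}|$ with the term $e_{k\pm3}$ omitted. With this omission, the nodes $k-1,k,k+1$ contribute to (\ref{Q}) as follows:
\[
\begin{array}{c|cccccc}
(e_k,\ e_{k-1}+e_{k+1})&(0,0)&(0,1)&(0,2)&(1,0)&(1,1)&(1,2)\\ \hline
\mbox{contribution}&32&-12&-98&18&16&-32
\end{array}
\]
Let $Q_0$ be the sum over the four corners. For $n=2$, the condition $T=0$ puts both flank defects at defect corners or both at other corners, so $Q_0\in\{96,12,-30\}$. For $n=4$, $Q_0\in\{64,18,-28\}$.

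At one end of a side, let $e$ be the defect indicator of the flank, and put $\ell=1+e_k-e\in\{0,1,2\}$. Primes denote the other end. The side contributes to $Q-Q_0$ the amount
\[
I=\begin{cases}
\ell^2+\ell'^2+e+e',&M\ge7,\\
\ell^2+\ell'^2+(e-e')^2,&M=6,\\
(\ell+e')^2+(\ell'+e)^2,&M=5,\\
(\ell-\ell')^2+(1-2e)(2\mu+1)e'+(1-2e')(2\mu'+1)e,&M=4.
\end{cases}
\]

For $M\ge5$ we have $I\ge0$, so only $Q_0=-30$ and $Q_0=-28$ need attention. For $M\ge7$ they give $Q=-10$ and $Q=-4$. For $M=6$ these values can only decrease. For $M=5$ each flank defect adds a further $2\ell'$. In the first case this gives $Q\le-10+8<0$. In the second case $\ell'\ge1$, so $Q\ge-4+8>0$.

For $M=4$ we have $I\ge0$ unless both flanks of the side are defects. The possibilities are as follows.
\begin{itemize}
\item $Q_0=96$ or $64$: at most two sides subtract $14$ each, so $Q>0$.
\item $Q_0=12$: $Q>0$ unless the two flank defects share a side, and then $Q=-12$.
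\item $Q_0=18$: a side subtracts at most $16$. So $Q>0$ unless two sides subtract, and then $Q=-14$.
\item $Q_0=-30$: $Q=-6$ if the defect corners are opposite, and $Q=-8$ if they are adjacent.
\item $Q_0=-28$: $Q=4$ if the corners of type $(1,2)$ are opposite, and $Q=-30$ if they are adjacent.
\end{itemize}

{\bf Case $M=3$:} Call a side \emph{closed} if both its corners are defects. Only closed sides contribute to the sum in (\ref{G33}). A closed side without further defects has corners of equal sign $t$ and contributes $4tc^3$. A closed side with one further defect, of sign $t$, has corners of opposite signs and contributes $-4tc^3$. With two further defects, all four signs equal $t$ and it contributes $4t(3c^3-4c^5)$. These contributions must cancel, and $\alpha=P+T-T'$ must vanish.

If $n=1$, then $\alpha=\pm1$, so this case does not occur.

If $n=2$, there cannot be exactly one closed side, so the defect corners are opposite. If $P=\pm2$, then $|\alpha|\ge2$. So $P=T'=T=0$. By the gap rule, the set of defects is $\{0,1,5,6\}$ or $\{0,2,4,6\}$, up to symmetry. Formula (\ref{Phi}) gives, respectively,
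\begin{align*}
\Phi&=(-1,-1,0,0,-1,-1,2,1,1,1,1,2),& Q&=22,\\
\Phi&=(0,-1,2,2,-1,0,1,1,1,1,1,1),& Q&=-14 .
\end{align*}

If $n=3$, two closed sides meet at a corner, which we may take to be positive. Their contributions cancel in only two ways. In the first, one side has no further defect and the other has one positive defect. Then $P=1$, $T\ge0$ and $T'\le0$. In the second, they have one defect each, of opposite signs. Then $P=-1$ and $T=T'=0$. In both cases $\alpha\ne0$, so $n=3$ does not occur.

If $n=4$, consider the numbers of non-corner defects on the four sides. The distribution $2,2,0,0$ makes all signs equal, and $2,1,1,0$ leaves a term in $c^5$. So each side has exactly one. By (\ref{Phi}), the two flank terms of (\ref{Q}) then cancel at each corner, and $\Delta_k=2(e_{k-1}-e_{k+1})$. Thus $Q>0$ unless all four flank defects lie at two opposite corners. Those corners have equal signs and $P=0$, which contradicts $m=0$.
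\end{proof}

\subsection{The number of states}

The results of this section combine into the following statement.

\begin{Proposition}\label{P:main}
For every $M\ge1$ there is $\ep_0>0$ such that the number ${\cal N}_M$ of states on $S_M$ is finite for $0<\ep<\ep_0$. Only finitely many phase configurations are limits of states as $\ep\to0$. Let ${\cal V}_M$ be the number of states in a small fixed neighborhood of $x=0$. These states converge to $x=0$, and (\ref{count}) holds with absolute constants.
\end{Proposition}

\begin{proof}
For each pattern, let $X_s^*$ be the first nonzero coefficient of $X_s$. It exists by Lemma \ref{L:Q}, and it is meromorphic at $\xi=0$ by Lemma \ref{L:henon}. Let $\nu_s$ be its order there. Choose a small $\delta$ such that no $X_s^*$ vanishes for $0<|\xi|\le\delta$.

Every state has $|J|\le1+O(\ep)$. Consider first the states with $J\ge\cos\delta$. By Lemma \ref{L:arc} they converge to $x=0$. Let ${\cal U}=\{\cos\xi:\xi\in\mathbb C,\ |\xi|\le\delta\}$. For $J\in{\cal U}$ and small $\ep$, system (\ref{bif}) has $2^N$ roots in the polydisc $|x_j|<2\delta$, counted with multiplicity. This is Rouch\'e's theorem in several variables, applied to $\cos x_j=J$.

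Let $\Pi(J)$ be the product of $\sum_jx_j$ over these roots. It is holomorphic in $J$; see \cite[Chapter 5]{GH} for these standard facts. Each state gives a zero of $\Pi$. Different states with the same $J$ give different vanishing local factors of $\Pi$. So ${\cal V}_M$ is at most the number of zeros of $\Pi$ in ${\cal U}$, counted with multiplicity.

On the circle $|\xi|=\delta$, which covers $\partial{\cal U}$ twice, we have $\Pi=\prod_sX_s(\xi,\ep)$. For small $\ep>0$, the factor $X_s$ has winding number $\nu_s$. Hence
\begin{equation}\label{upper}
{\cal V}_M\le\frac12\sum_s\nu_s .
\end{equation}
The states with $J\le-\cos\delta$ are the complex conjugates of those just counted. The remaining states lie near the nondegenerate points with $m\ne0$, or near the compact arcs $\delta\le\xi\le\pi-\delta$. Lemma \ref{L:arc} bounds their number and their limits. This proves finiteness.

Now let $M\ge3$. If $m\ne0$, then $\nu_s=1$. If $m=0$ and $D\ne0$, then $X_s^*=-2D\cos\xi$. In this case $\nu_s=0$, and the arc carries exactly one state.

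A pattern with $D=0$ has at most four non-corner defects, so there are $O(N^4)$ such patterns. For a balanced one, $X_s^*=X_{s,l}$ with $l\le5$. Solving (\ref{bif}) recursively shows that $X_s^*$ is a trigonometric polynomial in $\xi$ of degree $O(N)$, divided by a bounded power of $\sin\xi$. So both $\nu_s$ and the number of states on its arc are at most $O(N)$. Thus (\ref{upper}) gives
\[
{\cal V}_M\le2^{N-1}-\frac12\binom N{N/2}+O(N^5).
\]
Proposition \ref{P:many} gives the matching lower bound. Finally,
\[
{\cal N}_M=\sum_{s:\,m\ne0}\Big(\frac{|m|}2-1\Big)+\binom N{N/2}+2{\cal V}_M+O(N^5).
\]
The identity $\sum_s|m|=N\binom N{N/2}$ completes the proof.
\end{proof}

\begin{Remark}\rm
The first-order equations describe a Kuramoto ring. With any nearest-neighbor couplings, such a ring has at most $2M\binom{4M}{2M}$ isolated complex equilibria \cite{CDM}. By (\ref{count}), the NLS lattice has more real states than this when $M$ is large.
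\end{Remark}

\section{Stability of discrete vortices}

The linearized problem at a state is ${\cal F}''(\phi)\psi=\lambda{\cal J}\psi$. Here ${\cal J}$ is multiplication by $i$ on $\ell^2(\Z^2)$, regarded as a real space and then complexified. The state is spectrally unstable if some eigenvalue has ${\rm Re}\,\lambda>0$.

By \cite[Lemma 4.2]{PKF}, each eigenvalue $\mu$ of the Hessian of $W_1$ in the phases gives a pair with $\lambda^2=2\ep\mu+o(\ep)$. On a balanced arc this Hessian has $2M-1$ positive eigenvalues. So the vortices of Proposition \ref{P:asym} have at least $2M-1$ unstable eigenvalues.

For the continuations of the super-symmetric vortex with $M\ge3$, define $(L\gamma)_j=\gamma_{j+1}-\gamma_{j-1}$, and let ${\cal M}$ be the symmetric matrix of the form
\[
\gamma\cdot{\cal M}\gamma=\sum y_j(\gamma_{j+1}-\gamma_j)^2+\frac12\sum\sigma_j(\gamma_{j+1}-\gamma_{j-1})^2 .
\]

\begin{Lemma}\label{L:pencil}
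Let $x=\ep y+O(\ep^2)$ be a branch of states. Each root of the even polynomial
\begin{equation}\label{pencil}
\det\big({\cal M}-\Lambda L-\tfrac12\Lambda^2\big)
\end{equation}
gives an eigenvalue $\lambda=\ep\Lambda+o(\ep)$.
\end{Lemma}

\begin{proof}
Use amplitudes and phases on $S_M$, and take the Schur complement of ${\cal F}''-\lambda{\cal J}$ onto the phases. At $\lambda=0$ it is the Hessian of $W$, which equals $\ep^2{\cal M}+O(\ep^3)$.

Let $\lambda=\ep\Lambda$. The eliminated block is ${\rm diag}(-2,1)+O(\ep)$. The blocks that couple phases and amplitudes are $\ep(L\pm\Lambda)$ and $\ep(L^T\mp\Lambda)$, up to $O(\ep^2)$. The coupling of the phases to the nodes off $S_M$ is $O(\ep)$ and independent of $\Lambda$. So the complement equals $\ep^2({\cal M}\mp\Lambda L-\frac12\Lambda^2)+O(\ep^3)$. Transposition shows that the determinant is even in $\Lambda$. Hurwitz's theorem finishes the proof.
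\end{proof}

The case $y=0$ of (\ref{pencil}) is the reduced problem of \cite[Section 4.3]{PKF}. For $M\ge3$, however, $y=0$ does not solve (\ref{henon}), because $b$ is not constant.

\begin{Proposition}
All branches of Proposition \ref{P:many} are spectrally unstable for small $\ep>0$. The two fully symmetric vortices (\ref{p}) on $S_3$ are also unstable, with eigenvalues
\[
\lambda=\ep\Big(\sqrt{38\pm2\sqrt{13}}-5\Big)^{1/2}+o(\ep).
\]
\end{Proposition}

\begin{proof}
Put $\Lambda=i\omega$ and $A=iL$. The roots $\omega$ of (\ref{pencil}) are the eigenvalues of the block matrix $\big(\begin{smallmatrix}0&1\\-2{\cal M}&2A\end{smallmatrix}\big)$. We have ${\rm tr}\,A^2=2N$, ${\rm tr}\,A^4=6N$ and ${\rm tr}\,{\cal M}=N-8$. The entry $(j,j+1)$ of ${\cal M}-2A^2$ is $-y_j$. Hence
\[
\sum\omega^2=4N+32,\qquad
\sum\omega^4=8\,{\rm tr}({\cal M}-2A^2)^2-16\,{\rm tr}\,A^4\ge16\sum y_j^2-96N .
\]
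Suppose that all roots are real. Each satisfies $\omega^2\le4|\omega|+2\|{\cal M}\|$, and $\|{\cal M}\|\le4\max|y_j|+2$. By (\ref{bounds}), $\omega^2\le16|R|+72$. Admissibility forces $N>32$, so $4N+32\le5N$. The inequality $\sum\omega^4\le\max\omega^2\sum\omega^2$ then gives
\[
16(|R|-3)^2-96\le5(16|R|+72),
\]
which is false for $|R|\ge16$. So some root has ${\rm Re}\,\Lambda>0$.

For $M=3$, restrict the problem to $3$-periodic vectors with zero sum. On this plane $2{\cal M}$ has the eigenvalues $6p+3$ and $-6p-1$, and $L$ has the eigenvalues $\pm i\sqrt3$. Therefore
\[
\Lambda^4+10\Lambda^2-3(2p+1)(6p+1)=0 .
\]
At $p=p_\pm$ this gives $\Lambda^2=\sqrt{38\pm2\sqrt{13}}-5>0$.
\end{proof}

Setting $p=0$ in the last equation gives $\Lambda^2=\sqrt{28}-5$. This is the value $\Lambda\approx0.5399$ listed in \cite{PKF}, and neither branch has it.

\section{Conclusions}

On every square contour, a small coupling destroys all one-parameter families of asymmetric vortices and leaves finitely many states. For $M\ge2$, the survivors include isolated members of those families. The super-symmetric configuration is the common limit of about $2^{4M-1}$ different vortices. For $M\ge3$, the stability of each depends on its phase correction of size $\ep$.

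Three questions remain open. First, for the $O(M^4)$ non-alternating patterns with constant $G_2$ and $G_3$, and for the pattern (\ref{sstar}), we have proved that at most finitely many angles persist, but we have not located them. Second, the instability proof leaves out an exponentially small fraction of the continuations, including the new ones on the small contours other than (\ref{p}). We do not know whether any of these is stable. Third, the threshold $\ep_0$ depends on $M$, and we have not estimated it.

\end{document}
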